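\documentclass[11pt]{article}

\title{Covariant Marsden--Weinstein reduction of multisymplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Sol}{\mathcal{S}}
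\newcommand{\CE}{\mathcal{A}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\red}{/\!/}
\renewcommand{\d}{\mathrm{d}}

\begin{document}\maketitle

\begin{abstract}
We prove a Marsden--Weinstein theorem for multisymplectic field theories in every dimension. From an action of a connected Lie group with a homotopy moment map, we construct a finite-dimensional multisymplectic manifold whose solutions recover the symplectic quotient of the original phase space. We show that, for regular field theories, no procedure of restricting and dividing can achieve this. We also show that the variational principle can be reduced if and only if a homotopy moment map exists.
\end{abstract}

{\let\thefootnote\relax
\footnotetext{\textit{2020 Mathematics Subject Classification.} 53D20, 70S05, 70S10, 58E30}
\footnotetext{\textit{Key words and phrases.} multisymplectic reduction, homotopy moment maps, covariant phase space.}}

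\tableofcontents

\section{Introduction}

A closed $(k+1)$-form $\omega$ on a manifold $M$ is called $k$-plectic, or multisymplectic, if $\iota_v\omega\neq0$ for every nonzero tangent vector $v$. When $M$ fibers over a $k$-dimensional spacetime $X$, such a form describes a classical field theory in finite-dimensional terms. It selects a space $\Sol$ of sections, the solutions of the field equations. Its integral over a spatial slice $\Sigma\subset X$ is a closed $2$-form $\Omega$ on $\Sol$, and $(\Sol,\Omega)$ is the phase space of the theory \cite{KS,Helein}.

For $k=1$ this is Hamiltonian mechanics, where symmetries are removed by the following result \cite{MW,Meyer}.

\begin{theorem*}[Marsden--Weinstein--Meyer]
Let $J:\Sol\to\g^*$ be an equivariant moment map for an action of $G$ on a symplectic manifold $(\Sol,\Omega)$. If the stabilizer $G_\lambda$ acts freely and properly on $J^{-1}(\lambda)$, then the restriction of $\Omega$ descends to a symplectic form on $J^{-1}(\lambda)/G_\lambda$.
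\end{theorem*}

For $k\geq2$, a Hamiltonian symmetry has a current $\mu\in\Omega^{k-1}(M,\g^*)$, and the total charge $J(\gamma)=\int_\Sigma\gamma^*\mu$ is a moment map on $\Sol$. The problem of multisymplectic reduction is to carry out the reduction on $M$ itself. We take it in the following form.

\begin{quote}
\emph{Is the Marsden--Weinstein quotient $J^{-1}(\lambda)/G_\lambda$ the phase space of a finite-dimensional multisymplectic manifold, constructed covariantly from $(M,\omega)$?}
\end{quote}

The need for a multisymplectic reduction theory is raised in \cite{MW01}. Echeverr\'ia-Enr\'iquez, Mu\~noz-Lecanda and Rom\'an-Roy \cite{EMR} state the existence of a complete covariant scheme of Marsden--Weinstein type as an unsolved problem. Blacker \cite{Blacker} shows that $\omega$ descends to a closed, possibly degenerate, form on the quotient $M_\phi$ of the pointwise level set $\{\mu=\phi\}$, where $\phi$ is a closed form. Related constructions appear in \cite{Hrabak,Sniatycki}, and his has been extended to observables \cite{BMR} and to relative forms \cite{Djounvouna}. In \cite[Section 7]{Blacker} he asks when the reduced form is nondegenerate, how reduction interacts with the homotopy moment maps of \cite{CFRZ}, and how far it agrees with the symplectic reduction of $\Sol$.

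The difficulty is visible for a free massless scalar field with its shift symmetry. The set $J^{-1}(0)$ has codimension one in $\Sol$, whereas the only solutions that lie in $\{\mu=0\}$ are the constants. The charge vanishes when the current is \emph{exact}. We therefore adjoin a primitive $B$ of the current, together with a conjugate field $A$, which turns out to be a flat connection.

Sections \ref{sec:fields} and \ref{sec:moment} review field theories and homotopy moment maps. In Section \ref{sec:reduction} we associate to a homotopy moment map $f$ the manifold and the closed form
\[
\hat M=M\times_X(T^*X\otimes\g)\times_X(\Lambda^{k-2}T^*X\otimes\g^*),\qquad
\hat\omega=\omega+\d\big(f_A-\langle F_A\wedge B\rangle\big),
\]
where $f_A$ is the result of inserting $A$ into all components of $f$. Our first main result reads as follows at the level zero.

\begin{theorem*}[Covariant reduction; Theorem \ref{thm:reduction}]
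Let a connected Lie group $G$ act on a field theory $(M,\omega)$ with a homotopy moment map. If $\omega$ is nondegenerate along the fibers of $M\to X$, then $\hat\omega$ is $k$-plectic. If $X=I\times\Sigma$ with $\Sigma$ closed and simply connected, then there is an isomorphism
\[
\hat\Sol_0/\text{gauge}\;\cong\;J^{-1}(0)/G
\]
that respects the $2$-forms. Here $\hat\Sol_0$ is the union of those components of the solution space of $(\hat M,\hat\omega)$ on which $A$ is homotopically trivial.
\end{theorem*}

The action need not be free or proper, the group need not be compact, and $\omega$ need not extend to an equivariant cocycle. The theorem holds at every $G$-invariant level. Corollary \ref{cor:levels} reaches the remaining levels, at the cost of choosing a time function. When $\Sigma$ is not simply connected the quotient is still recovered, after finitely many topological degrees of freedom are removed.

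Section \ref{sec:free} treats free actions with $\iota_\xi\mu_\xi=0$. There the construction yields a $k$-plectic manifold $M\red G$ that fibers over $M/G$ and contains Blacker's reduced spaces. Its cohomology class obeys a Duistermaat--Heckman formula.

The reduced theory has additional fields and gauge symmetries. Our second main result, in Section \ref{sec:obstructions}, explains why. Call a theory \emph{regular} if, as for nonlinear wave equations, its Cauchy data are unconstrained and $\Omega$ pairs them pointwise and nondegenerately.

\begin{theorem*}[Nonexistence of simpler reductions; Theorem \ref{thm:nogo}]
Let $k\geq2$. For a regular theory with a locally free action and $\g_\lambda\neq0$, no local invariant map from $J^{-1}(\lambda)$ to the fields of another theory preserves the $2$-form. Nor is $J^{-1}(\lambda)/G_\lambda$ the phase space of a regular theory from which the original fields are locally reconstructed.
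\end{theorem*}

In particular, no quotient of a submanifold of $M$ reproduces the symplectic quotient. Our third result shows that the hypothesis of the reduction theorem is the right one.

\begin{theorem*}[Necessity of a homotopy moment map; Theorem \ref{thm:necessity}]
The variational principle of $(M,\omega)$ descends along a $G$-invariant differential operator if and only if the action admits a homotopy moment map.
\end{theorem*}

Several ideas used here are due to others. Imposing flatness by a multiplier is the standard derivation of T-duality \cite{Buscher,dOQ}, and it is applied to Euler--Poincar\'e reduction in \cite{CGR}. Gauging a Wess--Zumino term requires an equivariant extension \cite{FS}. For $k=2$, Hull \cite{Hull} observed that the multiplier absorbs part of this obstruction, and a nonabelian version is in \cite[Appendix C]{BHPZ}. Homotopy momentum maps are related to gauged sigma models in \cite{HI}. Flat gauging has recently been studied through shifted symplectic geometry \cite{Xu} and for gauge PDEs \cite{DDG}. The proof of Theorem \ref{thm:nogo} is a classical form of the argument with twists and intertwiners in algebraic quantum field theory \cite{DHR,CHMP}. The proof of Theorem \ref{thm:necessity} uses the invariant variational bicomplex \cite{Anderson,AP}. To our knowledge, the construction from an arbitrary homotopy moment map in all dimensions, and the three theorems above, are new.

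\vspace{.5cm}\noindent
\textbf{Notation and Conventions.} Throughout, $k\geq2$ and $G$ is a connected Lie group of positive dimension. Signs follow \cite{Blacker}: we put $\underline\xi_x=\frac{\d}{\d s}e^{-s\xi}x|_{s=0}$, write $\iota_\xi$ for contraction with $\underline\xi$, and require $\d\mu_\xi=\iota_\xi\omega$. Indices $a,b$ refer to a basis $e_a$ of $\g$, and repeated indices are summed. The coadjoint action is $\langle\Ad_g^*\lambda,\xi\rangle=\langle\lambda,\Ad_{g^{-1}}\xi\rangle$. For a $\g$-valued $1$-form $A$ we write $F=\d A+\frac12[A,A]$ for its curvature. We write $\d_A$ for its covariant derivative on forms with values in $\g$ or $\g^*$.

\section{Multisymplectic field theories}\label{sec:fields}

We refer to \cite{Helein} for background. Let $X$ be an oriented $k$-manifold.

\begin{definition}
A \emph{field theory} over $X$ is a surjective submersion $M\to X$ with a closed form $\omega\in\Omega^{k+1}(M)$. A section $\gamma$ is a \emph{solution} if $\gamma^*\iota_v\omega=0$ for all $v\in T_{\gamma(x)}M$ and $x\in X$. The theory is \emph{vertically nondegenerate} if $\iota_v\omega\neq0$ for all nonzero vertical $v$. An \emph{action} of $G$ on the theory is an action on $M$ that preserves $\omega$ and each fiber.
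\end{definition}

Since $\dim X=k$, the field equation holds automatically for $v$ tangent to $\gamma$. It therefore suffices to test it on vertical vectors.

\begin{example}\label{eg:theories}
\begin{enumerate}[i.]
\item A first-order Lagrangian defines a field theory through its Poincar\'e--Cartan form, and a De Donder--Weyl Hamiltonian defines one on the multiphase space. For a scalar field the latter has points $(x,\varphi,p)$ with $p\in\Lambda^{k-1}T^*_xX$, and
\[
\omega=-\d(\d\varphi\wedge p-H\,\vol).
\]
\item Let $(Q,\omega_Q)$ be any $k$-plectic manifold, $h\in C^\infty(Q)$, and $\vol$ a volume form on $X$. Then $M=X\times Q$ with $\omega=\omega_Q-\d h\wedge\vol$ is vertically nondegenerate. Its solutions are the maps with $\gamma^*\iota_v\omega_Q=(vh)\,\vol$, which up to sign is the equation for the Hamiltonian $k$-curves of $h$. Any action on $Q$ preserving $\omega_Q$ and $h$ is an action on this theory. Our setting thus includes the abstract field theories with symmetry of \cite{Blacker}.
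\item If $X$ is Lorentzian and $Q$ is Riemannian, part i.\ applies to wave maps $X\to Q$. Adding to $\omega$ the pullback of a closed $(k+1)$-form on $Q$ gives a sigma model with Wess--Zumino term.
\end{enumerate}
\end{example}

Whenever we discuss phase spaces we take $X=I\times\Sigma$. Here $I$ is an interval around $0$, possibly compact, with coordinate $t$, and $\Sigma=\{0\}\times\Sigma$ is closed, connected and oriented. For vertical vector fields $v,w$ along a section $\gamma$, put
\[
\Omega(v,w)=\int_\Sigma\gamma^*\iota_w\iota_v\omega.
\]
A \emph{family} of sections, parametrized by a manifold $T$, is a smooth map $\gamma:T\times X\to M$ over $X$. The pullback of $\Omega$ to $T$ is the fiber integral
\[
\gamma^*\Omega=\int_\Sigma\gamma^*\omega\in\Omega^2(T),
\]
which is closed. The space $\Sol$ of solutions, together with $\Omega$, is the \emph{phase space}.

We do not assume that $\Sol$ is a manifold. A family in a quotient space is a map that lifts locally to a family, and a map is \emph{smooth} if it sends families to families. Identities between forms are understood after pullback to all families.

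\section{Homotopy moment maps}\label{sec:moment}

Let $G$ act on $M$ preserving a closed $(k+1)$-form $\omega$, and let $m:G\times M\to M$ be the action. Denote by
\[
\CE=\Lambda\g^*\otimes\Omega(M)
\]
the algebra of forms on $G\times M$ that are invariant under left translation of the first factor. It is generated by $\Omega(M)$ and the components $\vartheta^a$ of $\vartheta=g^{-1}\d g$. As a complex it is the direct sum of $\Omega(M)$ and the ideal $\CE_+$ generated by the $\vartheta^a$.

Let $\partial_a$ be contraction with the left-invariant field $e_a$ on $G$, and let $\iota_a$ be contraction with $\underline{e}_a$ on $M$. The operator $D=\vartheta^a\wedge\iota_a$ is a nilpotent derivation of $\CE$. Since $m_*(g\xi,v)=g_*(v-\underline\xi)$, we have
\begin{equation}\label{eq:action}
m^*\beta=e^{-D}(g^*\beta)\quad\text{at }(g,x),\qquad\beta\in\Omega(M).
\end{equation}
In particular $m^*\omega=e^{-D}\omega\in\CE$.

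\begin{definition}
A \emph{homotopy moment map} is an element $f\in\CE_+$ of degree $k$ such that
\[
\d f=m^*\omega-\omega.
\]
We put $\nu_a=\partial_af$. The \emph{current} $\mu_a$ is the component of $\nu_a$ in $\Omega^{k-1}(M)$. We regard $\nu$ and $\mu$ as $\g^*$-valued forms.
\end{definition}

Up to signs, the components $\Lambda^j\g\to\Omega^{k-j}(M)$ of such an $f$ are exactly those of an $L_\infty$-morphism to the algebra of observables that lifts the action. That is the original definition \cite{CFRZ}. For the equivalence see \cite[Proposition 2.5]{FLZ} and \cite[Section 1]{MR}.

\begin{lemma}\label{lem:kappa}
On $G\times M$ we have $\d\langle\Ad_g^*\nu,\xi\rangle=m^*\iota_\xi\omega$ for all $\xi\in\g$. Consequently $\d\mu_\xi=\iota_\xi\omega$, and the form
\[
\kappa=\Ad_g^*\nu-m^*\mu
\]
is closed and pulls back to zero on $\{1\}\times M$.
\end{lemma}

\begin{proof}
Let $\xi^R$ be the right-invariant field on $G$. It preserves $f$, it is $m$-related to $-\underline\xi$, and $\iota_{\xi^R}f=\langle\Ad_g^*\nu,\xi\rangle$. Hence
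\[
\d\iota_{\xi^R}f=-\iota_{\xi^R}(m^*\omega-\omega)=m^*\iota_\xi\omega.
\]
The pullback of $\Ad_g^*\nu$ to $\{1\}\times M$ is $\mu$, and the other claims follow.
\end{proof}

Suppose that $M$ is a field theory over $I\times\Sigma$. Then $\gamma^*\mu$ is closed for every solution $\gamma$, and the \emph{charge} $J(\gamma)=\int_\Sigma\gamma^*\mu$ satisfies $\d J_\xi=\Omega(\underline\xi,\cdot\,)$. By Lemma \ref{lem:kappa} and Stokes' theorem,
\begin{equation}\label{eq:null}
\int_\Sigma(g,\gamma)^*\kappa=0\qquad\text{for every null-homotopic }g:X\to G.
\end{equation}
For constant $g$ this says $J(g\gamma)=\Ad_g^*J(\gamma)$. Thus $J$ is an equivariant moment map on $\Sol$.

A \emph{Hamiltonian $G$-space} in the sense of \cite{Blacker} carries a form $\mu$ with $\d\mu_\xi=\iota_\xi\omega$ and $g^*\mu=\Ad_g^*\mu$. The following is essentially known (compare \cite{CFRZ}), and we prove it in our signs.

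\begin{proposition}\label{prop:strict}
Let $(M,\omega,G,\mu)$ be a Hamiltonian $G$-space. If $G$ is abelian, or if $\iota_\xi\mu_\xi=0$ for all $\xi$, then
\[
f=\int_0^1e^{-sD}(\vartheta^a\wedge\mu_a)\,\d s
\]
is a homotopy moment map with current $\mu$. In the second case $\nu=e^{-D}\mu$ and $\kappa=0$.
\end{proposition}

\begin{proof}
If $G$ is abelian, then $\d(\vartheta^a\wedge\mu_a)=-D\omega$, and $[\d,D]=-\vartheta^a\wedge\mathcal L_{\underline e_a}$ vanishes on all the forms involved. Hence $\d f=-\int_0^1e^{-sD}D\omega\,\d s=e^{-D}\omega-\omega$.

In the second case $\iota_a(\vartheta^b\wedge\mu_b)=D\mu_a$. Since $[\partial_a,D]=\iota_a$ commutes with $D$,
\[
\nu_a=\int_0^1e^{-sD}(1-sD)\mu_a\,\d s=e^{-D}\mu_a.
\]
By \eqref{eq:action} and equivariance, this means $\iota_{\xi^R}f=m^*\mu_\xi$. Therefore $\iota_{\xi^R}\d f=-m^*\iota_\xi\omega=\iota_{\xi^R}m^*\omega$. The element $\d f-m^*\omega+\omega$ of $\CE_+$ is killed by every $\iota_{\xi^R}$, so it is zero.
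\end{proof}

The second case covers every invariant first-order Lagrangian, since $\omega=-\d\theta$ with $\theta$ invariant gives $\mu_\xi=\iota_\xi\theta$.

\section{Reduction}\label{sec:reduction}

Fix a homotopy moment map $f$. A \emph{triple} on a manifold $Y$ consists of
\[
\gamma:Y\to M,\qquad A\in\Omega^1(Y,\g),\qquad B\in\Omega^{k-2}(Y,\g^*).
\]
It defines an algebra homomorphism $\CE\to\Omega(Y)$, written $\alpha\mapsto\alpha_A$, which equals $\gamma^*$ on $\Omega(M)$ and sends $\vartheta^a$ to $A^a$. If $A=g^{-1}\d g$, then $\alpha_A=(g,\gamma)^*\alpha$. We set
\[
\Theta(\gamma,A,B)=\gamma^*\omega+\d\big(f_A-F^a\wedge B_a\big).
\]
This is a closed $(k+1)$-form on $Y$, and its formation commutes with pullback.

Now let $M$ be a field theory over $X$. The manifold
\[
\hat M=M\times_X(T^*X\otimes\g)\times_X(\Lambda^{k-2}T^*X\otimes\g^*)
\]
carries a tautological triple $(\rho,\bA,\bB)$, where $\rho:\hat M\to M$ is the projection. A section of $\hat M\to X$ is a triple $u=(\gamma,A,B)$ on $X$ in which $\gamma$ is a section.

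\begin{definition}
Let $\phi\in\Omega^{k-1}(X,(\g^*)^G)$ be closed. The \emph{covariant reduction} of $(M,\omega)$ at the level $\phi$ is the field theory $\hat M\to X$ with the form
\[
\hat\omega_\phi=\Theta(\rho,\bA,\bB)-\bF^a\wedge\phi_a.
\]
A \emph{gauge transformation} is the time-one map of
\begin{equation}\label{eq:gauge}
\dot\gamma=\underline\epsilon,\qquad\dot A=\d_A\epsilon,\qquad
\dot B=-\ad_\epsilon^*B+\epsilon^a\big((\partial_a+\iota_a)\nu\big)_A+\d_AC,
\end{equation}
where $\epsilon\in C^\infty(X,\g)$ and $C\in\Omega^{k-3}(X,\g^*)$ are arbitrary and depend smoothly on $s\in[0,1]$.
\end{definition}

The definition uses no metric, no connection and no slicing of $X$. When $X=I\times\Sigma$, we write $(\hat\Sol,\hat\Omega)$ for the phase space of $(\hat M,\hat\omega_\phi)$. We write $\hat\Sol_0$ for the set of solutions with $A=g^{-1}\d g$ for some null-homotopic $g:X\to G$.

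\begin{theorem}[Covariant reduction]\label{thm:reduction}
Let $G$ act on a field theory $(M,\omega)$ with homotopy moment map $f$, and let $\phi\in\Omega^{k-1}(X,(\g^*)^G)$ be closed.
\begin{enumerate}[i.]
\item If $\omega$ is vertically nondegenerate, then $\hat\omega_\phi$ is $k$-plectic.
\end{enumerate}
For the remaining parts let $X=I\times\Sigma$ and $\lambda=\int_\Sigma\phi$.
\begin{enumerate}[i.]\setcounter{enumi}{1}
\item The assignment $R(\gamma,g^{-1}\d g,B)=[g\gamma]$ is a smooth surjection $R:\hat\Sol_0\to J^{-1}(\lambda)/G$. Every family $u$ in $\hat\Sol_0$ satisfies
\[
u^*\hat\Omega=(g\gamma)^*\Omega,
\]
and every family in $J^{-1}(\lambda)$ has the form $g\gamma$ for such a $u$.
\item Gauge transformations preserve $\hat\Sol$ and $\hat\Sol_0$. We have $R(u)=R(u')$ if and only if $u'$ is obtained from $u$ by a gauge transformation followed by the addition of a covariantly closed form to $B$.
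\item If $\Sigma$ is simply connected, then $\hat\Sol_0$ is a union of path components of $\hat\Sol$, and $R$ induces a diffeomorphism
\[
\hat\Sol_0/\text{gauge}\;\cong\;J^{-1}(\lambda)/G
\]
that respects the $2$-forms in the sense of part ii.
\end{enumerate}
\end{theorem}

Since $\phi$ is closed and annihilates $[\g,\g]$, the form $f-\vartheta^a\wedge\phi_a$ is again a homotopy moment map. Its charge is $J-\lambda$, its reduction at the level zero is $\hat\omega_\phi$, and it has the same gauge transformations. For the proof we may therefore assume that $\phi=0$, and we write $\hat\omega=\hat\omega_0$.

We need four lemmas. For a triple on $Y$, let $\nabla\gamma=\gamma_*-\underline A:TY\to TM$ be the covariant derivative.

\begin{lemma}\label{lem:formula}
For every triple,
\[
\Theta(\gamma,A,B)=\omega(\nabla\gamma,\ldots,\nabla\gamma)+F^a\wedge K_a,\qquad\text{where }K=\nu_A-\d_AB.
\]
\end{lemma}

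\begin{proof}
For $\alpha\in\CE$ we have $\d(\alpha_A)=(\d\alpha)_A+F^a\wedge(\partial_a\alpha)_A$, because both sides obey the Leibniz rule and agree on generators. Thus
\[
\gamma^*\omega+\d f_A=(e^{-D}\omega)_A+F^a\wedge(\nu_a)_A,
\]
and $(e^{-D}\omega)_A=\omega(\nabla\gamma,\ldots,\nabla\gamma)$. By the Bianchi identity, $\d(F^a\wedge B_a)=F^a\wedge(\d_AB)_a$.
\end{proof}

\begin{lemma}\label{lem:equations}
A section $u=(\gamma,A,B)$ of $\hat M$ is a solution if and only if
\begin{equation}\label{eq:field}
F=0,\qquad\d_AB=\nu_A,\qquad\omega(w,\nabla\gamma,\ldots,\nabla\gamma)=0\quad\text{for all }w\in\gamma^*TM.
\end{equation}
If $A=g^{-1}\d g$, this holds if and only if $\bar\gamma=g\gamma$ is a solution of $(M,\omega)$ and $b=\Ad_g^*B$ satisfies
\begin{equation}\label{eq:primitive}
\d b=(g,\gamma)^*\Ad_g^*\nu=\bar\gamma^*\mu+(g,\gamma)^*\kappa.
\end{equation}
\end{lemma}

\begin{proof}
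By Lemma \ref{lem:formula}, for $v\in T\hat M$ we have
\begin{equation}\label{eq:contract}
\iota_v\hat\omega=\omega\big(\nabla\rho(v),\nabla\rho,\ldots,\nabla\rho\big)+\iota_v\bF^a\wedge\bK_a+\bF^a\wedge\iota_v\bK_a.
\end{equation}
A vector tangent to a fiber of $\rho$ is a pair $v=(\alpha,\beta)$ with $\alpha\in T_x^*X\otimes\g$ and $\beta\in\Lambda^{k-2}T_x^*X\otimes\g^*$. It satisfies $\nabla\rho(v)=0$, $\iota_v\bF=\alpha$ and $\iota_v\bK=-\beta$, so
\[
u^*\iota_v\hat\omega=\alpha^a\wedge K_a-F^a\wedge\beta_a.
\]
This vanishes for all $(\alpha,\beta)$ exactly when $K=0$ and $F=0$. In that case only the first term of \eqref{eq:contract} survives pullback by $u$.

The endomorphism $w\mapsto\underline{\bA(w)}$ of $\rho^*TM$ has square zero, since fundamental vectors are vertical. Hence $1-\underline\bA$ is invertible and $\nabla\rho=(1-\underline\bA)\rho_*$ is surjective. This gives the third equation.

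The last claim follows from $\bar\gamma_*=g_*\nabla\gamma$, the invariance of $\omega$, and $\d b=\Ad_g^*\d_AB$.
\end{proof}

\begin{lemma}\label{lem:forms}
Let $(\gamma,A,B)$ be a triple on $T\times X$, and let $g:T\times X\to G$ be smooth. Suppose that $A=g^{-1}\d g$ and $\d_AB=\nu_A$ hold after pullback to each copy of $X$. Then
\[
\int_\Sigma\Theta(\gamma,A,B)=\int_\Sigma(g\gamma)^*\omega\quad\text{in }\Omega^2(T).
\]
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the ideal of forms whose pullback to each copy of $X$ is zero. Put $A'=g^{-1}\d g$, with the differential taken on all of $T\times X$. Then $A=A'+\Xi$ with $\Xi\in\mathcal I$.

Pulling back $\d f=m^*\omega-\omega$ by $(g,\gamma)$ gives $(g\gamma)^*\omega=\gamma^*\omega+\d f_{A'}$. Therefore
\[
\Theta(\gamma,A,B)-(g\gamma)^*\omega=\d\Lambda,\qquad\Lambda=f_A-f_{A'}-F^a\wedge B_a+\d(\Xi^a\wedge B_a).
\]
Modulo $\mathcal I^2$ we have $f_A-f_{A'}\equiv\Xi^a\wedge(\nu_a)_{A'}$, and $F\equiv\d_{A'}\Xi$ because $A'$ is flat. Hence
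\[
\Lambda\equiv\Xi^a\wedge(\nu_{A'}-\d_{A'}B)_a\equiv0\pmod{\mathcal I^2}.
\]
A $k$-form in $\mathcal I^2$ has degree at most $k-2$ along $X$, so $\int_\Sigma\Lambda=0$. Fiber integration over the closed manifold $\Sigma$ commutes with $\d$, and the result follows.
\end{proof}

\begin{lemma}\label{lem:gauge}
The equations \eqref{eq:gauge} can be integrated over $[0,1]$, and they take solutions to solutions. If $A_0=g_0^{-1}\d g_0$ and $g_s^{-1}\dot g_s=\epsilon_s$, then $A_s=g_s^{-1}\d g_s$ and $g_s\gamma_s$ is independent of $s$.
\end{lemma}

\begin{proof}
Let $h_s:X\to G$ solve $h_s^{-1}\dot h_s=\epsilon_s$ with $h_0=1$. The first two equations are solved by
\[
\gamma_s=h_s^{-1}\gamma_0,\qquad A_s=\Ad_{h_s^{-1}}A_0+h_s^{-1}\d h_s.
\]
The third is then an inhomogeneous linear ordinary differential equation at each point of $X$. This proves existence, and the last claim follows with $g_s=g_0h_s$.

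Now let $u_0$ be a solution. Being a solution is a local condition, so we may assume $A_0=g_0^{-1}\d g_0$. Put $\Gamma=(g_s,\gamma_s):[0,1]\times X\to G\times M$ and $j=\Gamma^*\Ad_g^*\nu$. The map $m\circ\Gamma$ is the solution $\bar\gamma$, independent of $s$, so $j$ is closed by Lemma \ref{lem:kappa}. Its restrictions $j_s$ to the copies of $X$ therefore satisfy $\partial_sj_s=\d(\iota_{\partial_s}j)_s$. Since $\Gamma_*\partial_s=(g\epsilon,\underline\epsilon)$,
\[
(\iota_{\partial_s}j)_s=\Ad_g^*\,\epsilon^a\big((\partial_a+\iota_a)\nu\big)_A.
\]
The third equation of \eqref{eq:gauge} thus reads $\dot b=(\iota_{\partial_s}j)_s+\d(\Ad_g^*C)$. It follows that $\d b_s-j_s$ is constant in $s$, so \eqref{eq:primitive} persists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
\begin{enumerate}[i.]
\item In coordinates on $X$, write $\bA^a=A^a_i\,\d x^i$ and $\bB_a=B_{aL}\,\d x^L$, where $L$ is an increasing multi-index of length $k-2$. Let $v=(w,\alpha,\beta)$, with $w\in TM$, satisfy $\iota_v\hat\omega=0$.

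By Lemma \ref{lem:formula}, the only part of $\hat\omega$ containing two of the differentials $\d A^a_i,\d B_{aL}$ is $-\d\bA^a\wedge\d\bB_a$. For each fixed $a$, the coefficient of $\d A_i^a\wedge\d B_{aL}$ in $\iota_v\hat\omega$ is therefore $\pm\iota_w(\d x^i\wedge\d x^L)$. The forms $\d x^i\wedge\d x^L$ span $\Lambda^{k-1}T^*X$, so $w$ is vertical.

It follows that $\iota_v\bF=\alpha$ and $\iota_v\bK=\iota_w\nu_\bA-\beta=:\tau$. The terms of \eqref{eq:contract} containing some $\d B_{aL}$ are now $-\alpha^a\wedge\d\bB_a$, so $\alpha=0$. The terms containing some $\d A^a_i$ are $\d\bA^a\wedge\tau_a$, so $\d x^i\wedge\tau_a=0$ for all $i$ and $a$. Thus the $(k-2)$-form $\tau_a$ is divisible by $\d x^1\wedge\cdots\wedge\d x^k$, and so it vanishes.

What remains is $\omega(w,\nabla\rho,\ldots,\nabla\rho)=0$. Since $\nabla\rho$ is surjective, $\iota_w\omega=0$. Hence $w=0$, and then $\beta=-\tau=0$.

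\item The map $g$ is determined by $A$ up to a constant left factor. If we require $g(x_0)=1$ at a base point, it is given by parallel transport and depends smoothly on parameters. By Lemma \ref{lem:equations}, $g\gamma$ is a solution. Integrating \eqref{eq:primitive} over $\Sigma$ and using \eqref{eq:null} gives $J(g\gamma)=0$. So $R$ is well defined and smooth. The identity of $2$-forms is Lemma \ref{lem:forms}, applied to the pullback of the tautological triple.

Conversely, let $\gamma$ be a family in $J^{-1}(0)$. For each value of the parameter, $j=\gamma^*\mu$ is a closed $(k-1)$-form on $X$ with $\int_\Sigma j=0$. Let $\mathsf G$ be the Green operator of a metric on $\Sigma$. Then
\[
b=\d^*\mathsf G(j|_\Sigma)+\int_0^t\iota_{\partial_t}j\;\d t'
\]
satisfies $\d b=j$ and depends smoothly on the parameter. Thus $u=(\gamma,0,b)$ is a family in $\hat\Sol_0$, with $g=1$.

\item Lemma \ref{lem:gauge} shows that gauge transformations preserve $\hat\Sol$, $\hat\Sol_0$ and $R$. By \eqref{eq:field}, the same holds for adding a $\d_A$-closed form to $B$.

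Suppose that $R(u)=R(u')$. After multiplying $g'$ by a constant, we have $g\gamma=g'\gamma'$. Choose a smooth homotopy $g_s$ from $g$ to $g'$. The gauge transformation with $\epsilon_s=g_s^{-1}\dot g_s$ and $C=0$ takes $u$ to a solution $(\gamma',A',B'')$. By \eqref{eq:field}, $\d_{A'}(B'-B'')=0$.

\item Every flat $A$ now has the form $g^{-1}\d g$, and the homotopy class of $g$ is constant along smooth paths. This proves the first claim.

Simple connectedness forces $k\geq3$, and Poincar\'e duality gives $H^{k-2}(X)\cong H^1(\Sigma)^*=0$. Since $\Ad_g^*$ conjugates $\d_A$ to $\d$, every $\d_A$-closed $(k-2)$-form has the form $\d_AC$. By part iii.\ the fibers of $R$ are the gauge orbits. The induced bijection and its inverse are smooth by part ii.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
If $g$ is not null-homotopic, \eqref{eq:primitive} shows that the charge of $g\gamma$ is shifted by the homotopy invariant $-\int_\Sigma(g,\gamma)^*\kappa$. If $\Sigma$ is not simply connected, the reduced theory has two further ingredients, both finite-dimensional. One is the holonomy of $A$, which is trivial on $\hat\Sol_0$. The other is a shift of $B$ by $H^{k-2}(\Sigma,\g^*)$, which is null on $\hat\Sol_0$ by parts ii.\ and iii.
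\end{remark}

\begin{example}
In Example \ref{eg:theories}.i, suppose that $H$ does not depend on $\varphi$, and let $\R$ act with generator $\partial_\varphi$. Then $\mu=p$, $f=\vartheta\wedge p$, and
\[
\hat\omega=-\d\big((\d\varphi-A)\wedge p-H\,\vol+\d A\wedge B\big).
\]
The first two field equations are $\d A=0$ and $p=\d B$. For a free field, the reduced theory is the familiar dual description of a scalar by a $(k-2)$-form gauge field.
\end{example}

The remaining levels are reached by a version of the shifting trick.

\begin{corollary}\label{cor:levels}
Let $G$ act with a homotopy moment map on a vertically nondegenerate field theory over $I\times\Sigma$, with $\Sigma$ simply connected. For every $\lambda\in\g^*$, there is a $k$-plectic field theory such that $J^{-1}(\lambda)/G_\lambda$, with its $2$-form, is a union of components of its phase space modulo local gauge transformations.
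\end{corollary}

\begin{proof}
Let $O=G/G_\lambda$ be the coadjoint orbit, with the symplectic form $\sigma$ for which $y\mapsto-y$ is a moment map. We first realize $O$ as a phase space. Choose $\eta\in\Omega^{k-1}(\Sigma)$ of integral $1$. Let $M_O\to X\times O$ be the bundle $T^*O\otimes\Lambda^{k-2}T^*\Sigma$, with tautological $(k-1)$-form $\mathbf z=\d y^i\wedge z_i$. Put
\[
\omega_O=\sigma\wedge\eta+\d\mathbf z\wedge\d t,\qquad
\mu^O_\xi=-\langle y,\xi\rangle\,\eta-\iota_\xi\mathbf z\wedge\d t.
\]
Then $\mu^O$ is equivariant, $\d\mu^O_\xi=\iota_\xi\omega_O$ and $\iota_\xi\mu^O_\xi=0$. Proposition \ref{prop:strict} provides a homotopy moment map $f_O$ with $\kappa=0$.

Varying $z$ gives the field equation $\d_\Sigma y=0$. Varying $y$ then gives
\[
\sigma_{ij}\,\partial_ty^j\,\d t\wedge\eta=\d_\Sigma z_i\wedge\d t.
\]
Integration over each slice shows that $\partial_ty=0$. So the solutions are the pairs with $y$ constant and $\d_\Sigma z=0$, that is, $z=\d_\Sigma z'$. Their $2$-form is the pullback of $\sigma$, and their charge is $-y$.

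The theory $(M\times_XM_O,\,\omega+\omega_O)$ is vertically nondegenerate. Indeed, if a vertical vector $(w,\dot y,\dot z)$ is in the kernel, then the terms containing $\d z$ give $\dot y=0$, those containing $\d y$ give $\dot z=0$, and the rest give $w=0$.

Apply Theorem \ref{thm:reduction} to this theory and $f+f_O$ at the level zero. In terms of the reconstructed fields of Lemma \ref{lem:equations}, there are further local gauge transformations
\[
z\mapsto z+\d_\Sigma z',\qquad b_\xi\mapsto b_\xi-z'(\underline\xi)\wedge\d t,
\]
which preserve \eqref{eq:primitive} and remove $z$. Dividing by these as well leaves
\[
\{(\gamma,y)\in\Sol\times O:J(\gamma)=y\}/G\;\cong\;J^{-1}(\lambda)/G_\lambda.
\]
The form $\Omega+\sigma$ restricts to $\Omega$ on the slice $y=\lambda$.
\end{proof}

\section{Free actions and variation of the reduced space}\label{sec:free}

We now compare our construction with that of \cite{Blacker}. Let $(M,\omega,G,\mu)$ be a Hamiltonian $G$-space with $\iota_\xi\mu_\xi=0$, and take $f$ from Proposition \ref{prop:strict}. Suppose that the action is free and proper, and that $\bar M=M/G$ has dimension at least $k$. No fibration over $X$ is needed.

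Let $\tilde M$ be the manifold of points $(x,\alpha,\beta)$, where $x\in M$ and
\[
\alpha\in T_x^*M\otimes\g,\quad\alpha(\underline\xi)=\xi,\qquad
\beta\in\Lambda^{k-2}T^*_xM\otimes\g^*,\quad\iota_\xi\beta=0
\]
for all $\xi\in\g$. It carries a tautological triple $(\rho,\bA,\bB)$. The quotient $M\red G=\tilde M/G$ is an affine bundle over $\bar M$, and we identify the cohomology of the two. Let $c\in H^2(\bar M,\g/[\g,\g])$ be the class of $-F$ for any connection. For a torus, this is the Chern class as normalized in \cite{Blacker}.

\begin{theorem}\label{thm:free}
Let $\phi\in\Omega^{k-1}(\bar M,(\g^*)^G)$ be closed.
\begin{enumerate}[i.]
\item The form $\Theta(\rho,\bA,\bB)-\bF^a\wedge\phi_a$ descends to a $k$-plectic form $\bar\omega_\phi$ on $M\red G$.
\item Up to isomorphism, $(M\red G,\bar\omega_\phi)$ depends only on $[\phi]$, and
\[
[\bar\omega_\phi]=[\bar\omega_0]+\langle c\wedge[\phi]\rangle.
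\]
\item If $\{\mu=\phi\}$ is a submanifold, then each connection on $M\to\bar M$ embeds Blacker's reduced space $M_\phi$ in $M\red G$, and $\bar\omega_\phi$ pulls back to his reduced form $\omega_\phi$.
\item Suppose that $M$ is a field theory over $X$ and that $\phi$ comes from $X$. A section of $\tilde M$ projects to a solution of $M\red G$ if and only if the triple it induces is a solution of $(\hat M,\hat\omega_\phi)$. Every such triple arises in this way, and the $2$-forms agree over $\hat\Sol_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\begin{enumerate}[i.]
\item By Lemma \ref{lem:formula} and $\nu=e^{-D}\mu$, the form equals
\begin{equation}\label{eq:basic}
\omega(\nabla\rho,\ldots,\nabla\rho)+\bF^a\wedge\big((\mu-\phi)(\nabla\rho,\ldots,\nabla\rho)-\d_\bA\bB\big)_a.
\end{equation}
The form $\bA$ is a principal connection on $\tilde M$, and $\nabla\rho$, $\bF$ and $\d_\bA\bB$ are horizontal and equivariant. So \eqref{eq:basic} is basic.

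Pull back by a local section of $M\to\bar M$, and use coordinates $x^i$ on $\bar M$. As in the proof of Theorem \ref{thm:reduction}.i, a vector $v$ in the kernel has no component along $\bar M$. For $v=(\alpha,\beta)$, the terms of $\iota_v\bar\omega_\phi$ containing a fiber differential are $-\alpha^a\wedge\d\bB_a-\d\bA^a\wedge\beta_a$. Hence $\alpha=0$ and $\beta=0$.

\item We have $\bar\omega_\phi=\bar\omega_0-\bF^a\wedge\phi_a$, which gives the formula. If $\psi$ has values in $(\g^*)^G$, the translation $\beta\mapsto\beta+\psi$ pulls $\bar\omega_\phi$ back to $\bar\omega_{\phi+\d\psi}$.

\item A connection $\theta$ defines the equivariant embedding $x\mapsto(x,\theta_x,0)$. On the level set the second term of \eqref{eq:basic} pulls back to zero. The first pulls back to the restriction of $\omega$, since that restriction is horizontal \cite[Theorem 4.1]{Blacker}.

\item As before we may take $\phi=0$, and we repeat the proof of Lemma \ref{lem:equations}. The vectors $(\alpha,\beta)$ are now forms on $\bar M$. They restrict to arbitrary forms along a section, so they again yield $F=0$ and $K=0$. The image of $\nabla\rho$ is only a complement to the orbit directions. However, the third equation of \eqref{eq:field} in those directions follows from the first two: locally $A=g^{-1}\d g$, and differentiating \eqref{eq:primitive} gives $\bar\gamma^*\iota_\xi\omega=0$.

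A given triple is induced by the section $(\gamma,\;\theta+A-\gamma^*\theta,\;B)$, where forms on $X$ are pulled back to $M$. The last claim follows from Lemma \ref{lem:forms}.\qedhere
\end{enumerate}
\end{proof}

Parts ii.\ and iii.\ together give
\[
[\omega_\phi]=\big([\bar\omega_0]+\langle c\wedge[\phi]\rangle\big)\big|_{M_\phi}.
\]
Under the hypotheses of this section, the variation formula of \cite[Theorem 5.6]{Blacker} therefore holds with no assumption on conjugate distributions.

\section{Obstructions}\label{sec:obstructions}

We first show that $J^{-1}(\lambda)/G_\lambda$ has no simpler local description. Let $X=I\times\Sigma$, and let $J$ be the charge of a homotopy moment map or of a Hamiltonian $G$-space.

A \emph{tangent vector} at $\gamma\in\Sol$ is the velocity of a curve of solutions. A vector field along a section \emph{vanishes along} an open set $U\subset\Sigma$ if it vanishes to infinite order in $X$ at each point of $U$.

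\begin{definition}
A solution $\gamma$ is \emph{regular} if the following hold.
\begin{enumerate}[i.]
\item Any finitely many tangent vectors at $\gamma$ are tangent to a single family of solutions. In particular, the tangent vectors form a vector space $V$.
\item There is an isomorphism $V\cong\Gamma(E)$, for a vector bundle $E\to\Sigma$, under which $v$ vanishes along $U$ if and only if the corresponding section is zero on $U$.
\item Under this isomorphism $\Omega(v,w)=\int_\Sigma\varpi(v,w)$, for a fiberwise nondegenerate pairing $\varpi:E\otimes E\to\Lambda^{k-1}T^*\Sigma$.
\end{enumerate}
\end{definition}

These conditions express well-posedness of the Cauchy problem with unconstrained data. For example, let $I$ be compact and give $X$ a product Lorentzian metric. Then every solution of a semilinear wave equation, and every wave map, is regular. The bundle $E$ consists of the variations of the field and its momentum.

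Let $\gamma\in J^{-1}(\lambda)$ be regular with discrete stabilizer, and put $V_0=\ker\d J\subset V$. The annihilator of $V_0$ under $\Omega$ is $\underline\g$. So $\Omega$ is nondegenerate on $V_0/\underline{\g_\lambda}$, the tangent space of the symplectic quotient. There are two directions in which to compare this quotient with another theory $(N,\omega_N)$ over $X$.

\begin{definition}
A smooth map $\Psi$ from $J^{-1}(\lambda)$ to sections of $N$ is \emph{local} at $\gamma$ if, whenever the velocities of two curves through $\gamma$ agree along an open set $U\subset\Sigma$, so do the velocities of their images.

A linear map $\Phi:V_N\to V_0/\underline{\g_\lambda}$ on a tangent space $V_N$ of the phase space of $N$ is \emph{local} if, whenever $y$ vanishes along a connected open set $U$, some representative of $\Phi y$ vanishes along $U$.
\end{definition}

Every differential operator is local in the first sense. The second sense allows reconstruction by parallel transport, as in the map $R$ and in Lagrange--Poincar\'e reduction \cite{CR}.

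\begin{theorem}[Nonexistence of simpler reductions]\label{thm:nogo}
Let $\gamma\in J^{-1}(\lambda)$ be a regular solution with discrete stabilizer, and suppose that $\g_\lambda\neq0$. Let $(N,\omega_N)$ be any field theory over $X$.
\begin{enumerate}[i.]
\item No $G_\lambda$-invariant smooth map $\Psi$ from $J^{-1}(\lambda)$ to sections of $N$ is local at $\gamma$ and satisfies $\Psi^*\Omega_N=\Omega$.
\item If $V_N$ is the tangent space at a regular solution of $N$, there is no local symplectic isomorphism $\Phi:V_N\to V_0/\underline{\g_\lambda}$.
\end{enumerate}
\end{theorem}

Both parts rest on the same pair of tangent vectors.

\begin{lemma}\label{lem:twist}
For every nonzero $\xi\in\g$, there are disjoint open sets $U_0,U_1\subset\Sigma$ and vectors $w,w'\in V_0$ such that
\[
w|_{U_0}=0,\qquad w|_{U_1}=\underline\xi|_{U_1},\qquad\operatorname{supp}w'\subset U_0\cup U_1,\qquad\Omega(w,w')=1.
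\]
\end{lemma}

\begin{proof}
The map $\g\to\Gamma(E)$ is injective, so it remains injective after evaluation on some finite subset of $\Sigma$. This property survives a small motion of the subset. Since $\dim\Sigma\geq1$, there are three pairwise disjoint subsets of this kind. Choose neighborhoods $U_0,U_1,U_2$ of them with disjoint closures.

For each $i$, the map $\d J$ sends the sections with compact support in $U_i$ onto $\g^*$. Indeed, if $\zeta$ annihilates the image, then $\underline\zeta|_{U_i}=0$ by nondegeneracy of $\varpi$, and so $\zeta=0$.

Let $\chi\in C^\infty(\Sigma)$ equal $0$ on $U_0$ and $1$ on $U_1$. Put $w=\chi\underline\xi-w_2$, where $w_2$ is supported in $U_2$ and $\d J(w_2)=\d J(\chi\underline\xi)$. Choose $q\in\g^*$ with $\langle q,\xi\rangle=1$. For $i=0,1$, choose $w_i$ supported in $U_i$ with $\d J(w_i)=q$, and put $w'=w_1-w_0$. Then $w,w'\in V_0$ and $\Omega(w,w')=\Omega(\underline\xi,w_1)=1$.
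\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
Apply Lemma \ref{lem:twist} to a nonzero $\xi\in\g_\lambda$.
\begin{enumerate}[i.]
\item Take a family of solutions tangent to $w$, to $w'$, and to vectors whose images under $\d J$ form a basis of $\g^*$. By the implicit function theorem, it contains a family in $J^{-1}(\lambda)$ tangent to $w$ and $w'$. Let $v,v'$ be the images of $w,w'$ under $\Psi$, so that $\Omega_N(v,v')=1$.

The map $\Psi$ is constant on the constant curve at $\gamma$ and on the curve $e^{-s\xi}\gamma$. By locality, $v$ vanishes along $U_0$ and along $U_1$, and $v'$ vanishes along the complement of $\operatorname{supp}w'$. The integrand of $\Omega_N(v,v')$ is then zero at every point of $\Sigma$, a contradiction.

\item We claim that if $z\in V_0$ agrees with a fundamental vector $\underline\zeta$ on an open set $U$, then $\Phi^{-1}[z]$ is zero on $U$. Let $Z\subset U$ be a small closed coordinate ball, and let $y\in V_N$ be supported in $Z$. The set $\Sigma\setminus Z$ is connected, so $\Phi y$ has a representative $\tilde y\in V_0$ supported in $Z$. Therefore
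\[
\Omega_N(\Phi^{-1}[z],y)=\Omega(z,\tilde y)=\Omega(\underline\zeta,\tilde y)=\d J_\zeta(\tilde y)=0.
\]
The claim follows from regularity of the solution of $N$.

Thus $\Phi^{-1}[w]$ is zero on $U_0\cup U_1$, while $\Phi^{-1}[w']$ is supported in that set. Their pairing is zero, which contradicts $\Omega(w,w')=1$.\qedhere
\end{enumerate}
\end{proof}

Part i.\ applies to $\Psi(\gamma)=\pi\circ\gamma$, whenever $i:P\to M$ is a $G_\lambda$-invariant submanifold and $\pi:P\to N$ is an invariant map over $X$ with $\pi^*\omega_N=i^*\omega$. No such $P$ can contain all the solutions of charge $\lambda$. This answers the comparison question of \cite[Section 7]{Blacker} in the negative for regular theories, at every choice of level.

We turn to the hypothesis of Theorem \ref{thm:reduction}. The first variation of the action of a field theory is $\int\gamma^*\iota_{\dot\gamma}\omega$, up to sign, and this expression makes sense even when $\omega$ is not exact. A reduction of the variational principle should at least express it through $G$-invariant local variables.

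\begin{definition}\label{def:descends}
The variational principle of $(M,\omega)$ \emph{descends} if there are a field theory $(N,\omega_N)$ over $X$ and a differential operator $\Psi$, from local sections $(g,\gamma)$ of $G\times M\to X$ to local sections of $N$, with the following properties.
\begin{enumerate}[i.]
\item $\Psi(hg,h\gamma)=\Psi(g,\gamma)$ for constant $h\in G$.
\item For every compactly supported variation of $(g,\gamma)$ over an open subset $U$ of the interior of $X$, the section $u=\Psi(g,\gamma)$ satisfies
\[
\int_Uu^*\iota_{\dot u}\omega_N=\int_U\gamma^*\iota_{\dot\gamma}\omega.
\]
\end{enumerate}
\end{definition}

The field $g$ allows the reduced variables to depend on a choice of gauge. The operator is free to ignore it, so its presence only weakens the condition.

\begin{theorem}[Necessity of a homotopy moment map]\label{thm:necessity}
Let $G$ act on a field theory $(M,\omega)$. The variational principle descends if and only if the action admits a homotopy moment map.
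\end{theorem}

We use a standard fact about the variational bicomplex \cite[Chapters 4 and 5]{Anderson}. Let $Y\to X$ be a fibered manifold. Let $\Omega^{r,s}$ be the forms of horizontal degree $r$ and contact degree $s$ on $J^\infty Y$, and let $\mathsf E$ be the interior Euler operator, given by integration by parts. For $s\geq1$, the sequence
\begin{equation}\label{eq:rows}
0\to\Omega^{0,s}\xrightarrow{\d_H}\cdots\xrightarrow{\d_H}\Omega^{k,s}\xrightarrow{\ \mathsf E\ }\Omega^{k,s}
\end{equation}
is exact.

It remains exact on the forms invariant under a group that acts on $Y$ over the identity of $X$; compare \cite{AP}. To see this, fix a chart of $X$ with total derivatives $D_i$. The standard homotopy operators for \eqref{eq:rows} are built from the $D_i$ and from the coefficients $\alpha^L$ of the unique expansion $\iota_{\mathrm{pr}\,Q}\alpha=\sum_LD_L\langle Q,\alpha^L\rangle$, where $Q$ is an evolutionary vector field. They involve no choice of fiber coordinates, so they commute with the group. The invariant forms therefore give an exact sequence of sheaves on $X$. These sheaves are fine and the sequence begins with $0$, so it is exact on global sections.

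\begin{proof}[Proof of Theorem \ref{thm:necessity}]
Given $f$, take $N=\hat M$ and $\Psi(g,\gamma)=(g^{-1}\gamma,\,g^{-1}\d g,\,0)$. This operator is invariant. For a variation with parameter $s$, put $\epsilon=g^{-1}\dot g$. As in Lemma \ref{lem:forms}, now with $A'=A+\epsilon\,\d s$,
\[
u^*\hat\omega-\gamma^*\omega=\d(f_A-f_{A'})=\d s\wedge\d\big(\epsilon^a(\nu_a)_A\big).
\]
Since $\epsilon$ has compact support in $U$, property ii.\ follows from Stokes' theorem.

Conversely, suppose that the principle descends. Put $Y=G\times M$, and write the argument of $\Psi$ as $(g,m(g,x))$ for a section $(g,x)$ of $Y$. In these variables $G$ acts by left translation of the first factor, and $\Psi$ is induced by an invariant map $\psi:J^\infty Y\to N$. The form
\[
\Delta=m^*\omega-\psi^*\omega_N\in\Omega^{k,1}\oplus\Omega^{k-1,2}\oplus\cdots\oplus\Omega^{0,k+1}
\]
is closed and invariant. Property ii.\ says that $\mathsf E$ kills its $(k,1)$-component.

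By \eqref{eq:rows}, we can remove that component by subtracting the differential of an invariant form. The $(k-1,2)$-component of the remainder is then $\d_H$-closed, so it can be removed in the same way. Continuing, we are left with a $\d_H$-closed element of $\Omega^{0,k+1}$, which is zero. Thus $\Delta=\d\beta$ with $\beta$ invariant.

The group acts freely and properly on $Y$, and $J^\infty Y/G\to Y/G=M$ is a tower of affine bundles. Hence there is an equivariant section $\varsigma:Y\to J^\infty Y$. The map $\psi\circ\varsigma$ is constant along $G$, so $(\psi\circ\varsigma)^*\omega_N\in\Omega(M)$. Moreover $\varsigma^*\beta\in\CE$, and
\[
\d\,\varsigma^*\beta=m^*\omega-(\psi\circ\varsigma)^*\omega_N.
\]
The $\CE_+$-component $f$ of $\varsigma^*\beta$ therefore satisfies $\d f=m^*\omega-\omega$.
\end{proof}

\begin{example}
Let $k$ be even. Consider wave maps to $S^{k+1}$, with the volume form as Wess--Zumino term. The kinetic part of $\omega$ has an invariant potential, so the existence of moment maps is decided on the sphere. Since $H^k(S^{k+1})=0$, averaging makes the action of any compact connected group of rotations Hamiltonian in the sense of \cite{Blacker}.
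\begin{enumerate}[i.]
\item The Hopf circle has a homotopy moment map by Proposition \ref{prop:strict}, so Theorem \ref{thm:reduction} applies. Yet the volume form has no equivariant extension, because $H^{k+1}(\mathbb{CP}^{k/2})=0$. This symmetry can be reduced although it cannot be gauged in the sense of \cite{FS}.
\item The group $SO(k+2)$ has no homotopy moment map \cite[Main Theorem]{MR}. By Theorem \ref{thm:necessity} its variational principle does not descend, although the action is Hamiltonian.
\end{enumerate}
\end{example}

\section{Outlook}

Three questions remain open.

\begin{enumerate}
\item \textbf{Noninvariant levels.} Corollary \ref{cor:levels} uses a time function, whereas Theorem \ref{thm:reduction} does not. We do not know whether this choice can be avoided by a smooth, nondegenerate theory.

\item \textbf{An obstruction on phase space.} Theorem \ref{thm:necessity} concerns variational principles. It would be interesting to detect the same obstruction from the solutions and their local structure alone, in the manner of Theorem \ref{thm:nogo}.

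\item \textbf{Holonomy and quantization.} When $\Sigma$ is not simply connected, the reduced theory contains fields twisted by flat bundles, like the twisted sectors of an orbifold. A multisymplectic form of the principle that quantization commutes with reduction will presumably have to include them.
\end{enumerate}

\begin{thebibliography}{99}\small

\bibitem{Anderson} I.~M. Anderson. \emph{The Variational Bicomplex}. Utah State University, 1989.

\bibitem{AP} I.~M. Anderson and J.~Pohjanpelto. On the cohomology of invariant variational bicomplexes. \emph{Acta Appl. Math.} 41, 1995.

\bibitem{Blacker} C.~Blacker. Reduction of multisymplectic manifolds. \emph{Lett. Math. Phys.} 111, 2021. arXiv:2002.10062.

\bibitem{BMR} C.~Blacker, A.~M. Miti, and L.~Ryvkin. Reduction of $L_\infty$-algebras of observables on multisymplectic manifolds. \emph{SIGMA} 20, 061, 2024.

\bibitem{Buscher} T.~H. Buscher. A symmetry of the string background field equations. \emph{Phys. Lett. B} 194, 1987.

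\bibitem{BHPZ} D.~Butter, F.~Hassler, C.~N. Pope, and H.~Zhang. Generalized dualities and supergroups. arXiv:2307.05665.

\bibitem{CFRZ} M.~Callies, Y.~Fr\'egier, C.~L. Rogers, and M.~Zambon. Homotopy moment maps. \emph{Adv. Math.} 303, 2016.

\bibitem{CHMP} H.~Casini, M.~Huerta, J.~M. Mag\'an, and D.~Pontello. Entropic order parameters for the phases of QFT. arXiv:2008.11748.

\bibitem{CGR} M.~Castrill\'on L\'opez, P.~L. Garc\'ia, and C.~Rodrigo. Euler--Poincar\'e reduction in principal fibre bundles and the problem of Lagrange. \emph{Differential Geom. Appl.} 25, 2007.

\bibitem{CR} M.~Castrill\'on L\'opez and T.~S. Ratiu. Reduction in principal bundles: covariant Lagrange--Poincar\'e equations. \emph{Comm. Math. Phys.} 236, 2003.

\bibitem{dOQ} X.~C. de la Ossa and F.~Quevedo. Duality symmetries from non-abelian isometries in string theory. \emph{Nuclear Phys. B} 403, 1993.

\bibitem{Djounvouna} D.~Djounvouna. Reduction of relative multisymplectic manifolds. arXiv:2607.12350.

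\bibitem{DDG} I.~Dneprov, A.~Donchenko, and M.~Grigoriev. Topological deformations of local gauge theories: a presymplectic BV-AKSZ approach. arXiv:2610.24111.

\bibitem{DHR} S.~Doplicher, R.~Haag, and J.~E. Roberts. Fields, observables and gauge transformations I. \emph{Comm. Math. Phys.} 13, 1969.

\bibitem{EMR} A.~Echeverr\'ia-Enr\'iquez, M.~C. Mu\~noz-Lecanda, and N.~Rom\'an-Roy. Remarks on multisymplectic reduction. \emph{Rep. Math. Phys.} 81, 2018. arXiv:1712.09901.

\bibitem{FS} J.~M. Figueroa-O'Farrill and S.~Stanciu. Gauged Wess--Zumino terms and equivariant cohomology. \emph{Phys. Lett. B} 341, 1994.

\bibitem{FLZ} Y.~Fr\'egier, C.~Laurent-Gengoux, and M.~Zambon. A cohomological framework for homotopy moment maps. \emph{J. Geom. Phys.} 97, 2015.

\bibitem{Helein} F.~H\'elein. Multisymplectic formalism and the covariant phase space. In \emph{Variational Problems in Differential Geometry}. Cambridge University Press, 2012.

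\bibitem{HI} Y.~Hirota and N.~Ikeda. Homotopy momentum sections on multisymplectic manifolds. arXiv:2110.12305.

\bibitem{Hrabak} S.~P. Hrabak. On a multisymplectic formulation of the classical BRST symmetry for first order field theories, Part I. arXiv:math-ph/9901012.

\bibitem{Hull} C.~M. Hull. Global aspects of T-duality, gauged sigma models and T-folds. arXiv:hep-th/0604178.

\bibitem{KS} J.~Kijowski and W.~Szczyrba. A canonical structure for classical field theories. \emph{Comm. Math. Phys.} 46, 1976.

\bibitem{MW} J.~Marsden and A.~Weinstein. Reduction of symplectic manifolds with symmetry. \emph{Rep. Math. Phys.} 5, 1974.

\bibitem{MW01} J.~Marsden and A.~Weinstein. Comments on the history, theory, and applications of symplectic reduction. In \emph{Quantization of Singular Symplectic Quotients}. Birkh\"auser, 2001.

\bibitem{Meyer} K.~R. Meyer. Symmetries and integrals in mechanics. In \emph{Dynamical Systems}. Academic Press, 1973.

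\bibitem{MR} A.~M. Miti and L.~Ryvkin. Multisymplectic actions of compact Lie groups on spheres. \emph{J. Symplectic Geom.} 18, 2020. arXiv:1906.08790.

\bibitem{Sniatycki} J.~\'Sniatycki. Multisymplectic reduction for proper actions. \emph{Canad. J. Math.} 56, 2004.

\bibitem{Xu} H.~Xu. Classical symmetry TFTs for continuous symmetries via higher symplectic geometry. arXiv:2606.03368.

\end{thebibliography}

\end{document}
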